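\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\Tr{{\rm Tr}}
\newenvironment{pf}{\noindent\underline{Proof.} }{\par\noindent$\diamond$\medskip}

\title{Euler factors of Mumford curves from bispecial words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of the theorem of Consani and
Marcolli which expresses the local Euler factor of a Schottky--Mumford
curve through a spectral triple on the dynamical cohomology of its dual
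graph. The proof rests on an explicit description of the graded pieces
of this cohomology, and needs neither a measure nor blow-ups. The
original statement requires corrections, which we make and justify.
\end{abstract}

\section{Introduction}

Let $X$ be a Schottky--Mumford curve of genus $g\geq 2$ over a $p$-adic
field whose residue field has $q$ elements, and let $E$ be its dual
graph. Deninger \cite{Den} wrote the inverse of the Euler factor of $X$
as a regularized determinant. Consani and Marcolli \cite{CM}, adapting
their archimedean construction \cite{CM0}, related this determinant to
the shift on walks in $E$. Their main result (Proposition 5.12,
Corollary 5.13 and Theorem 5.14 of the arXiv text, to which all our
references point) says that the graph algebra, two copies of the
dynamical cohomology $\cH^1_{dyn}(E)$ and a grading operator $D$ form a
spectral triple, and that
$$ \det\nolimits_{\infty,\pi(\cV),iD}(s)=L(H^1(X),s)^{-1} $$
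for a subspace $\cV$ made of copies of $H^1(E,\C)$. Their argument goes
through a boundary measure and its invariance under the shift, the
descent of operators to cohomology, blow-ups of the special fiber, and
Deninger's evaluation of the determinant.

We replace these steps by one observation: a graded piece of the
dynamical cohomology is a sum of spaces of matrices, taken modulo
functions of the row and functions of the column
(Lemma \ref{pieces}). This gives the embeddings of $H^1(E,\C)$ at once.
It also shows that the dimensions double at bounded intervals, which is
all that a spectral triple requires. The determinant is then computed
from a Fourier series. Apart from the formula \eqref{euler} for the Euler
factor, we use only textbook facts.

The statement in \cite{CM} cannot be proved exactly as printed. The
operators given there do not preserve coboundaries, the embeddings are
not injective, and for some curves the determinant formula fails for
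every choice of $\cV$; see \S\ref{corr}. We keep the algebra, the Hilbert
space, the class of graphs and the formula. We supply a representation
and embeddings, and we round the eigenvalues of the Dirac operator down
to $(2\pi/\log q)\Z$, which is the spectrum that the computation in
\cite{CM} actually uses. Our representation on cohomology depends on a
choice of basis. The action by prefixing letters lives on cochains, the
setting of the later accounts \cite{CM2}, \cite{CMRV}, and we prove that
version too, in \S\ref{cochains}. The last section treats other types of
reduction. The proof of the main result, Theorem \ref{main}, is
independent of everything that follows it.

\section{Graphs and words}

Let $E$ be a finite connected graph with first Betti number $g\geq 2$.
Loops and multiple edges are allowed. We write $k_v$ for the valence of a
vertex $v$, and call $v$ a {\em leaf} if $k_v=1$ and a {\em branch
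vertex} if $k_v\geq 3$. A {\em letter} is an oriented edge $w$, and
$\bar w$ is its reverse. A {\em walk} is a sequence of consecutive
letters in which no letter is followed by its reverse.

As in \cite[\S 5]{CM}, an infinite tail at a leaf is coded by repetition:
if $w$ ends at a leaf, the pairs $ww$ and $\bar w\bar w$ are also
allowed. A {\em word} is a sequence of letters in which each adjacent
pair is a walk or one of these extra pairs. For a nonempty finite word
$u$, let $u^-$ and $u^+$ be the sets of letters that may precede and
follow it. Both are nonempty, and $u$ is called {\em bispecial} if both
have at least two elements.

A letter ending at a leaf can be followed only by itself, and a letter
starting at a leaf can be preceded only by itself. Neither can occur in a
bispecial word. Hence the bispecial words are exactly the nonempty walks
from a branch vertex $v$ to a branch vertex $v'$, and for these
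$\#u^-=k_v-1$ and $\#u^+=k_{v'}-1$.

The next lemma is the familiar isoperimetric inequality for free groups.

\begin{lem}\label{growth}
For branch vertices $v,v'$, let $b_n=b_n(v,v')$ count the nonempty walks
from $v$ to $v'$ of length at most $n$. Then $b_n\to\infty$, and there is
an $m$, depending only on $E$, with $b_{n+m}\geq 3b_n$ for all $n$.
\end{lem}

\begin{pf}
The free group $\pi_1(E,v)$ acts freely on the walks from $v$ to $v'$,
including the empty one if $v=v'$, by concatenation and cancellation. So
$b_n\to\infty$. Choose $m$ so that each $\pi_1(E,v)$ has free generators
of length at most $m$. Joining each walk to its images under the
generators gives a forest of valence $2g$. If $b_n>0$, the walks counted
by $b_n$ span fewer than $b_n$ edges of this forest, so more than
$(2g-1)b_n$ edges meet them. These edges contain no cycle, so they have
at least $3b_n+2$ endpoints. Each endpoint is a walk of length at most
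$n+m$, and at most one is empty.
\end{pf}

Fix any free generators of $\pi_1(E)$, and let $c_1,\ldots,c_g$ be their
cyclically reduced closed walks. The classes $[c_i]$ are a basis of
$H_1(E,\C)$; let $\eta_1,\ldots,\eta_g$ be the dual basis of $H^1(E,\C)$.
Each $c_i$ meets a branch vertex, since otherwise $E$ would be a circle,
and we let it start there. Thus $c_i^k$ is bispecial for all $k\geq 1$.
Finally, we fix any integer
$$ \ell\geq\max_i|c_i|. $$
This includes the case considered in \cite{CM}, where blow-ups have given
all the generators the same length $\ell$.

\section{The graphs of a Mumford curve}

Let $K$ be a finite extension of $\Q_p$ with residue field of cardinality
$q$, and let $X$ be the curve uniformized by a Schottky group
$\Gamma\subset{\rm PGL}(2,K)$ of rank $g\geq 2$ \cite{Mu}. The graphs
used in \cite{CM} are the dual graph $\Delta_\Gamma/\Gamma$ of the stable
reduction, the reduction graphs $\Delta_{K,n}/\Gamma$ for $n\geq 0$, and
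their subdivisions. Each is finite and connected with fundamental group
$\Gamma$, and we take $E$ to be any one of them.

The inertia invariants in the first \'etale cohomology of $X$ have
dimension $g$, and the geometric Frobenius acts trivially on them
\cite{SGA}. Therefore
\begin{equation}\label{euler}
L(H^1(X),s)=(1-q^{-s})^{-g}.
\end{equation}
Here, as in \cite{CM}, this is the only arithmetic input.

\section{Graph algebras}

Let $G$ be a countable directed graph in which each vertex emits finitely
many edges. The algebra ${\rm C}^*(G)$ is universal for mutually
orthogonal projections $P_v$ and partial isometries $S_w$ with
$$ S_w^*S_w=P_{r(w)},\qquad
P_v=\sum_{s(w)=v}S_wS_w^*\quad\text{if $v$ emits an edge} $$
(see \cite{BPRS}). For the algebra ${\rm C}^*(\Delta/\Gamma)$ of
\cite{CM}, the graph $G$ is $E$ with an orientation, possibly with
infinite tails attached. Taking letters as vertices and two-letter words
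as edges gives instead the Cuntz--Krieger algebra $\cO_A$ of the
transition matrix $A$ of our words. We treat all these choices together.

A representation of ${\rm C}^*(G)$ and a self-adjoint operator $D$ form a
{\em spectral triple} if $D$ has compact resolvent and has bounded
commutators with a dense $*$-subalgebra. The representation below is of
the permutative kind studied in \cite{BJ} and, for graph algebras, in
\cite{GR}.

\begin{lem}\label{affine}
Let $H$ have orthonormal basis $\xi_1,\xi_2,\ldots$. There is a
nondegenerate representation of ${\rm C}^*(G)$ on $H$, with all $P_v\neq
0$, which forms a spectral triple with every diagonal operator
$D\xi_k=\lambda_k\xi_k$ whose eigenvalues are real and satisfy
\begin{equation}\label{slow}
|\lambda_k|\to\infty,\qquad
\sup_{k\leq j\leq 2k}|\lambda_j-\lambda_k|<\infty .
\end{equation}
\end{lem}

\begin{pf}
Partition the positive integers into infinite arithmetic progressions
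$I_v$, one for each vertex. (Use residue classes if there are finitely
many vertices, and otherwise the sets $2^j\cdot\{1,3,5,\ldots\}$.) If $v$
emits $d\geq1$ edges, split $I_v$ into $d$ progressions $I_w$, one for
each of these edges, by taking every $d$-th term. Let
$\sigma_w:I_{r(w)}\to I_w$ be the increasing bijection. Let $P_v$ project
onto the span of the $\xi_k$ with $k\in I_v$, and put
$S_w\xi_k=\xi_{\sigma_w(k)}$ for $k\in I_{r(w)}$ and $S_w\xi_k=0$
otherwise. The defining relations hold, and $\sum_vP_v=1$.

The resolvent of $D$ is compact, and $D$ commutes with $P_v$. The map
$\sigma_w$ is affine, so $\sigma_w(k)/k$ lies between two positive
constants. By \eqref{slow}, the coefficients in
$$ [D,S_w]\,\xi_k=(\lambda_{\sigma_w(k)}-\lambda_k)\,\xi_{\sigma_w(k)},
\qquad k\in I_{r(w)}, $$
are bounded. So $[D,S_w]$ and $[D,S_w^*]$ are bounded on the span of the
basis. This span is a core for $D$ and is preserved by the generators and
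their adjoints, which proves the claim for the $*$-algebra they generate.
\end{pf}

\section{The shift on walks and its cohomology}

\subsection{Graded pieces}

Let $T$ be the shift on right-infinite words, and put
$\delta f=f-f\circ T$. Let $\cP_n$ be the space of complex functions of
the first $n+1$ letters. It has as a basis the functions $\chi_u$, with
$|u|=n+1$, where $\chi_u$ is the indicator of the words beginning with
$u$. The dynamical cohomology of \cite[\S 5.2]{CM} is built from the
spaces $F_0=\cP_0$ and $F_n=\cP_n/\delta\cP_{n-1}$. Its graded pieces,
the cokernels of the maps $F_{n-1}\to F_n$, are
$$ Gr_0=\cP_0,\qquad
Gr_n=\cP_n/(\cP_{n-1}+\cP_{n-1}\circ T)\quad(n\geq1), $$
and $\cH^1_{dyn}(E)$ is their Hilbert direct sum. We may use any inner
products on the finite dimensional spaces $Gr_n$. For $|u|=n+1$, we write
$[u]$ for the class of $\chi_u$ in $Gr_n$.

The following is a linear version of Cassaigne's formula \cite{Ca} for
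the second difference of the complexity of a language.

\begin{lem}\label{pieces}
For $n\geq2$ we have
$$ Gr_n\cong\bigoplus_{|u|=n-1}(\C^{u^-}/\C)\otimes(\C^{u^+}/\C), $$
where $\C$ stands for the constant functions. The class $[aub]$ lies in
the summand of $u$, and is nonzero if $u$ is bispecial.
\end{lem}

\begin{pf}
A word of length $n+1$ has the form $aub$, where $a\in u^-$ and
$b\in u^+$ can be chosen independently. So an element of $\cP_n$ is a
family of matrices $(f(aub))_{a,b}$, one for each $u$. The subspace
$\cP_{n-1}$ consists of the families that do not depend on $b$, and
$\cP_{n-1}\circ T$ of those that do not depend on $a$. This gives the
quotient. The class $[aub]$ is the tensor product of the indicators of
$a$ and $b$, and neither is constant when $u$ is bispecial.
\end{pf}

\begin{cor}\label{doubling}
The numbers $f_n=\sum_{j\leq n}\dim Gr_j$ tend to infinity, and
$f_{n+m}\geq 2f_n$ for large $n$.
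\end{cor}

\begin{pf}
By Lemma \ref{pieces},
$f_n-f_1=\sum(k_v-2)(k_{v'}-2)\,b_{n-1}(v,v')$, summed over pairs of
branch vertices. Lemma \ref{growth} gives $f_n\to\infty$ and
$f_{n+m}-f_1\geq3(f_n-f_1)$.
\end{pf}

\subsection{Embedding the cohomology of the graph}

We group the degrees in blocks of length $\ell$,
$$ B_N=\bigoplus_{N\ell\leq n<(N+1)\ell}Gr_n,\qquad N\geq0. $$
Following the idea of \cite{CM}, we use segments of the periodic walks
$\cdots c_ic_ic_i\cdots$. Let $a_i$ be the last letter of $c_i$ and $b_i$
the first. For $N\geq1$, take the least $k\geq0$ with
$k|c_i|+1\geq N\ell$, and set
$$ u_{i,N}=a_i\,c_i^k\,b_i. $$
The class $[u_{i,N}]$ has degree $k|c_i|+1$, so it lies in $B_N$ because
$|c_i|\leq\ell$. For $N=0$, let $u_{1,0},\ldots,u_{g,0}$ be any $g$
distinct letters.

\begin{prop}\label{embed}
For every $N\geq0$, the linear map $\phi_N:H^1(E,\C)\to B_N$ given by
$\phi_N(\eta_i)=[u_{i,N}]$ is injective.
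\end{prop}

\begin{pf}
This is clear for $N=0$. If $N\ell\geq2$, all the exponents $k$ are
positive. The middle words $c_i^k$ are then bispecial, and they are
distinct because their homology classes are independent. By
Lemma \ref{pieces}, the $[u_{i,N}]$ are nonzero and lie in different
summands.

If $N=\ell=1$, each $c_i$ is a loop and $u_{i,1}=c_ic_i$. Fix $c=c_i$, and
take a letter $b\neq c,\bar c$ leaving its vertex. The functional
$$ f\mapsto f(cc)-f(cb)+f(\bar cb)-f(\bar c\bar c)
+f(\bar b\bar c)-f(\bar bc) $$
on $\cP_1$ vanishes on functions of the first letter and on functions of
the second letter. Its value on $\chi_{c_jc_j}$ is $1$ for $j=i$ and $0$
otherwise.
\end{pf}

Thus $\Phi=\oplus_N\phi_N$ embeds $\bigoplus_NH^1(E,\C)$ in
$\cH^1_{dyn}(E)$.

\subsection{The spectral triple}

Put $\cH=\cH^1_{dyn}(E)\oplus\cH^1_{dyn}(E)$, mark the two summands by the
signs $-$ and $+$, and let $\kappa=2\pi/\log q$. The operator of
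\cite[Corollary 5.13]{CM} is
$$ D_0|_{Gr_n^+}=\kappa\,\frac n\ell,\qquad
D_0|_{Gr_n^-}=-\kappa\,\frac{n+1}\ell . $$
Our Dirac operator is $D=\kappa\lfloor D_0/\kappa\rfloor$, that is,
\begin{equation}\label{Dirac}
D|_{B_N^+}=\kappa N,\qquad D|_{B_N^-}=-\kappa(N+1).
\end{equation}
It is a bounded perturbation of $D_0$, and equals $D_0$ when $\ell=1$.

\begin{prop}\label{triple}
The algebra ${\rm C}^*(G)$ has a nondegenerate representation on
$\cH^1_{dyn}(E)$ whose diagonal action on $\cH$ forms a spectral triple
with $D$, and also with $D_0$.
\end{prop}

\begin{pf}
List orthonormal bases of the $Gr_n$ in order of degree as
$\xi_1,\xi_2,\ldots$, and let $n(k)$ be the degree of $\xi_k$. Then
$n(k)\to\infty$, and for large $k$ Corollary \ref{doubling} gives
$2k\leq2f_{n(k)}\leq f_{n(k)+m}$. Hence $n(k)\leq n(j)\leq n(k)+m$ for
$k\leq j\leq2k$. So $D$ and $D_0$ satisfy \eqref{slow} on each summand,
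and Lemma \ref{affine} applies.
\end{pf}

\subsection{The Euler factor}

Let $\Pi_\lambda$ be the spectral projections of $D$. As in
\cite[\S 5.5]{CM}, for a bounded operator $a$ we set
$$ \zeta_{a,+}(s,z)=\sum_{\lambda\geq0}
\frac{\Tr(a\Pi_\lambda)}{(s+i\lambda)^{z}},\qquad
\zeta_{a,-}(s,z)=\sum_{\lambda<0}
\frac{\Tr(a\Pi_\lambda)}{(s+i\lambda)^{z}}, $$
with arguments in $(-\pi,\pi]$. When these continue analytically to
$z=0$, we put
$$ \det\nolimits_{\infty,a,iD}(s)
=\exp\big(-\zeta_{a,+}'(s,0)-\zeta_{a,-}'(s,0)\big), $$
where the prime is the derivative in $z$.

The next formula is Deninger's \cite{Den}. We include a proof by
Lipschitz summation, derived from Fourier series as in \cite{KR}.

\begin{lem}\label{product}
For $s\notin i\kappa\Z$, the sums $Z_+=\sum_{n\geq0}(s+i\kappa n)^{-z}$ and
$Z_-=\sum_{n<0}(s+i\kappa n)^{-z}$ continue analytically to $z=0$, and
$$ \exp\big(-Z_+'(s,0)-Z_-'(s,0)\big)=1-q^{-s}. $$
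\end{lem}

\begin{pf}
In a strip $|{\rm Im}\,s|<\kappa M$, the terms with $\pm n>M$ add up to
$(\pm i\kappa)^{-z}\zeta(z,M+1\pm s/i\kappa)$. Here $\zeta(z,x)$ is the
Hurwitz zeta function, which is holomorphic in both variables for
$z\neq1$ and ${\rm Re}\,x>0$. Each remaining term contributes a factor
$s+i\kappa n$ to the exponential. So the continuations exist, and the
exponential extends to an entire function of $s$. We may therefore assume
$s>0$.

Put $h=\log q$ and take $z>1$. Let $F(t)=t^{z-1}e^{-st}$ for $t>0$, and
$F(t)=0$ otherwise. The function $\sum_{j\in\Z}F(t+jh)$ is continuous and
has period $h$. Its Fourier coefficients
$$ \frac1h\int_0^\infty t^{z-1}e^{-(s+i\kappa n)t}\,dt
=\frac{\Gamma(z)}{h}\,(s+i\kappa n)^{-z} $$
are absolutely summable. Evaluating at $t=0$ gives
$$ Z_++Z_-=\frac{h^z}{\Gamma(z)}\sum_{j\geq1}j^{z-1}q^{-js}. $$
The right side is entire in $z$. Since $1/\Gamma(z)=z+O(z^2)$, its
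derivative at $0$ is $\sum_jq^{-js}/j=-\log(1-q^{-s})$.
\end{pf}

\begin{thm}\label{main}
Let $X$ be a Schottky--Mumford curve and $E$ any of its graphs from \S 3.
Let $\pi(\cV)$ be the orthogonal projection of $\cH$ onto the closure
$\cV$ of ${\rm Im}\,\Phi\oplus{\rm Im}\,\Phi$. Then $({\rm C}^*(G),\cH,D)$
is a spectral triple, and
\begin{equation}\label{formula}
\det\nolimits_{\infty,\pi(\cV),iD}(s)=L(H^1(X),s)^{-1}
\end{equation}
as entire functions of $s$.
\end{thm}

\begin{pf}
The first claim is Proposition \ref{triple}. By \eqref{Dirac} and
Proposition \ref{embed}, $\cV$ is an orthogonal sum of $g$-dimensional
subspaces, one in each eigenspace of $D$, and the eigenvalues run through
$\kappa\Z$. Thus $\zeta_{\pi(\cV),\pm}=gZ_\pm$. By Lemma \ref{product} the
determinant is $(1-q^{-s})^g$, and \eqref{euler} concludes the proof.
\end{pf}

\subsection{Why the corrections are needed}\label{corr}

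Let $R_\ell$ consist of two circles of $\ell$ edges each, joined at a
vertex. It is the graph $\Delta_{K,0}/\Gamma$ of a genus two Mumford curve
whose stable reduction is irreducible, with two nodes of thickness
$\ell$. The two circles are generators of equal length $\ell$.

\medskip\noindent{\em The representation.} The operators in
\cite[Proposition 5.8]{CM} are built from $(T_wf)(x)=f(wx)$, and are said
to commute with $\delta$. On $R_1$, with loops $w$ and $w'$, the function
$T_w\delta\chi_w$ takes the value $1$ at the fixed point $w'w'w'\cdots$.
Every coboundary vanishes at that point, so coboundaries are not
preserved.

\medskip\noindent{\em The embeddings.} In \cite[Theorem 5.9]{CM}, the
indicator of a word of length $N\ell$ is projected to $Gr_{N\ell}$. For
$N\geq1$ it lies in $\cP_{N\ell-1}$, so its projection is zero. For $N=0$
the $g$ indicators coincide.

\medskip\noindent{\em The Dirac operator.} On $R_\ell$, every bispecial
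word has length divisible by $\ell$. If $\ell\geq2$, Lemma \ref{pieces}
gives $Gr_\ell=0$, so $\kappa$ is not an eigenvalue of $D_0$. For any
subspace $\cV$, the determinant formed with $D_0$ at $s=-i\kappa$ is then
either undefined or a nonzero exponential. But $(1-q^{-s})^g$ vanishes
there. So no change in the embeddings alone can repair the printed
formula.

\subsection{Cochains and the AF core}\label{cochains}

Write $d(w)=\#w^+$. Give the set of infinite words beginning with
$x_0\cdots x_n$ the measure $\prod_{j<n}d(x_j)^{-1}$, and let $\cL$ be the
resulting $L^2$ space. It is graded by $\cL_0=\cP_0$ and
$\cL_n=\cP_n\ominus\cP_{n-1}$. We identify $Gr_n$ with the orthogonal
complement of $\cP_{n-1}+\cP_{n-1}\circ T$ in $\cP_n$, a subspace of
$\cL_n$. Then $\cV\subset\cH\subset\cL\oplus\cL$, and $D$ and $D_0$ extend
by the same formulas. For each letter $w$, put
$$ S_wf=d(w)^{1/2}\,\chi_w\cdot(f\circ T). $$
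The commutator argument below is that of \cite{CM0} and
\cite[\S 2.2]{CMRV}, for a simpler measure.

\begin{prop}
The $S_w$ define a representation of $\cO_A$ on $\cL$. Its diagonal action
on $\cL\oplus\cL$ forms a spectral triple with $D$ and with $D_0$, and
\eqref{formula} holds on $\cL\oplus\cL$ for $D$ and the same $\cV$.
\end{prop}

\begin{pf}
We have $(S_w^*f)(x)=d(w)^{-1/2}f(wx)$ if $wx$ is a word, and $0$
otherwise. Hence $S_wS_w^*$ is multiplication by $\chi_w$ and $S_w^*S_w$
is multiplication by $\sum_{b\in w^+}\chi_b$. These are the Cuntz--Krieger
relations. Also $S_w\cP_n\subset\cP_{n+1}$ and
$S_w^*\cP_{n+1}\subset\cP_n$ for $n\geq0$, so $S_w\cL_n\subset\cL_{n+1}$
for $n\geq1$. The $\cL_n$ are finite dimensional, and the eigenvalues in
consecutive degrees differ by at most $\kappa$. So the resolvents are
compact and the commutators are bounded. The zeta functions are unchanged,
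since they depend only on $D|_\cV$.
\end{pf}

For a word $u=x_0\cdots x_n$, put $S_u=S_{x_0}\cdots S_{x_n}$. The
projection $S_uS_u^*$ lies in the AF core of $\cO_A$ and multiplies by
$\chi_u$. Its compression to $Gr_n$ is the positive operator
$f\mapsto f(u)[u]$. For $u=u_{i,N}$ these compressions have rank one, and
their ranges span ${\rm Im}\,\Phi$. After normalizing each to have trace
one, their sum over $i$ has trace $g$ on $B_N$. They therefore give the
same zeta functions as $\pi(\cV)$, as in \cite[Proposition 5.15]{CM}.

\begin{rem}{\em
If the two summands may carry different embeddings, then \eqref{formula}
holds for $D_0$ itself whenever all graded pieces have dimension at least
$g$. One places $H^1(E,\C)$ in degree $N\ell$ on the positive side, for
$N\geq0$, and in degree $N\ell-1$ on the negative side, for $N\geq1$.
Degree $0$ always qualifies, as there are at least $2g$ letters. For the
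other degrees, recall that $\sum_v(k_v-2)=2g-2\geq g$.

On cochains the condition holds for every $E$, since for $n\geq1$
$$ \dim\cL_n=\sum_{|u|=n}(\#u^+-1)\geq\sum_w(d(w)-1)
\geq\sum_{k_v\geq3}k_v(k_v-2)\geq g. $$
On cohomology it holds for the stable reduction, where all $k_v\geq3$.
For $n\geq2$, every letter begins a bispecial word of length $n-1$, and
Lemma \ref{pieces} applies. For $n=1$, a vertex $v$ is the midpoint of
$k_v(k_v-1)$ words of length two. On these, the functions of the first
letter and of the second span a space of dimension at most $2k_v-1$. So
$\dim Gr_1\geq\sum_v(k_v^2-3k_v+1)\geq\sum_v(k_v-2)\geq g$.
}\end{rem}

\section{Other types of reduction}

Now let $X$ be any curve over $K$ with semistable reduction. Let
$\lambda_1,\ldots,\lambda_d$ be the eigenvalues of the geometric Frobenius
on the inertia invariants of $H^1(X)$, viewed in $\C$ and listed with
multiplicity, so that $L(H^1(X),s)^{-1}=\prod_i(1-\lambda_iq^{-s})$. For
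each eigenvalue $\lambda$, choose $\alpha_\lambda$ with
$q^{\alpha_\lambda}=\lambda$.

Form $E$ by attaching loops to the dual graph until its first Betti number
is at least $\max(d,2)$. Propositions \ref{embed} and \ref{triple} apply to
$E$, since their proofs concern only the graph. Let $\cV_\lambda$ be the
closed span, in both summands of $\cH$, of the $\phi_N(\eta_i)$ with
$N\geq0$, $i\leq d$ and $\lambda_i=\lambda$.

\begin{thm}
For the spectral triple $({\rm C}^*(G),\cH,D)$ of this graph,
$$ \prod_\lambda\det\nolimits_{\infty,\pi(\cV_\lambda),iD}(s-\alpha_\lambda)
=L(H^1(X),s)^{-1}. $$
\end{thm}

\begin{pf}
If $\lambda$ has multiplicity $d_\lambda$, then $\cV_\lambda$ meets each
eigenspace of $D$ in dimension $d_\lambda$. By Lemma \ref{product}, the
factor indexed by $\lambda$ is $(1-\lambda q^{-s})^{d_\lambda}$.
\end{pf}

This is the counterpart of the result on foam spaces,
\cite[Theorem 6.2]{CM}, with two further changes. The translation by
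$\alpha_\lambda$ occurs in the proof given there but is missing from the
statement. We also attach loops where \cite{CM} attaches tails. If the dual
graph is a tree, as it is for good reduction, tails leave only finitely
many bispecial words, and the dynamical cohomology is then finite
dimensional.

\end{document}
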